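\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dM}{d_{M}}
\newcommand{\Os}{O^{*}}
\DeclareMathOperator{\wpush}{wpush}

\title{The Cost of Approximating the Matching Distance\\ for $d$-parameter Persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matching distance compares two multi-filtered complexes through the persistence diagrams of all their slices. We give algorithms and lower bounds for approximating it, for every number $d\geq2$ of parameters. For $n$ simplices with critical values in $[0,C]^d$, we achieve absolute error $C/T$ in time $n^{\omega}T^{2d-1-\omega}+nT^{2d-2}$, up to subpolynomial factors, where $\omega$ is the matrix multiplication exponent. For $d=2$ and $T\leq n$, this replaces the bound $n^3T^2$ of Kerber and Nigmetov by $n^{9/4}T^{3/4}$. We also approximate the distance within a factor $O(n)$ in time roughly $n^{2d-1}$. Under the Strong Exponential Time Hypothesis, the total degree $2d-1$ is optimal in both results. Under the same hypothesis, every constant-factor approximation needs time $n^{4d-4-o(1)}$, even for the connected components of graphs.
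\end{abstract}

\section{Introduction}

When a data set is filtered by several scale parameters at once, its homology can no longer be summarized by a single persistence diagram. Comparing two such data sets also becomes harder: the interleaving distance is NP-hard to compute for two parameters~\cite{bbk}. The standard substitute is the \emph{matching distance} $\dM$~\cite{cdffl}. One restricts both filtrations to a line of positive direction, called a \emph{slice}, takes a weighted bottleneck distance of the two diagrams, and passes to the supremum over all slices. The result bounds the interleaving distance from below~\cite{landi}.

For two parameters, $\dM$ is computable in polynomial time~\cite{klo}. The best published bound that we know of is $O(n^5\log^3n)$ expected time~\cite{bk}, and applications rely on approximation instead. Building on Biasotti et al.~\cite{bcfg}, Kerber and Nigmetov~\cite{kn} obtain absolute error $\eps$ in time $O(n^3T^2)$, or $O(n^\omega T^2)$ with fast matrix multiplication. Here $T=\lceil C/\eps\rceil$, and $C$ is the range of the critical values. Their algorithm inspects up to $O(T^2)$ slices and computes each diagram from scratch. For a relative error, their bound grows with $C/\dM$, which is not bounded in terms of $n$. They suggest combining the algorithm with precomputed barcodes, and they ask whether more than two parameters are within reach.

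This leaves two basic questions. How much work can be shared between slices? And can the dependence on $C/\dM$ be removed without paying much more than for a persistence computation? We answer both for all $d\geq2$.

\subparagraph{Our contributions.}
The notation $\Os$ hides subpolynomial factors. The algorithms are deterministic. The lower bounds assume the Strong Exponential Time Hypothesis (SETH).
\begin{enumerate}
\item We approximate $\dM$ with absolute error $\eps$ in time
\[
\Os\bigl(n^{\omega}T^{2d-1-\omega}+nT^{2d-2}\bigr)
\]
(Theorem~\ref{thm:absolute}). For $d=2$ and $T\leq n$, the bound is sublinear in $1/\eps$. With schoolbook matrix multiplication it reads $\Os(n^3+nT^2)$.
\item For integer critical values, we approximate $\dM$ within a factor $O(n)$ in time $\Os(n^{2d-1})$, however small $\dM$ is (Theorem~\ref{thm:factor}).
\item The degree $2d-1$ is optimal in both results. Absolute error $\eps$ cannot be achieved in time $O((n+T)^{2d-1-\eta})$, and no finite factor can be achieved in time $O(n^{2d-1-\eta})$, for any $\eta>0$ (Theorem~\ref{thm:zero}). The same lower bound holds for every distance that vanishes exactly when the rank invariants agree.
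\item A constant factor is strictly more expensive. It requires time $n^{4d-4-o(1)}$, and a factor $n^\gamma$ with $\gamma\leq\frac12$ requires time $n^{(1-\gamma)(4d-4)-o(1)}$ (Theorem~\ref{thm:gap}). This holds already for $0$-dimensional homology, the setting of the experiments in~\cite{bcfg,kn}. In particular, the factor depending on $C/\dM$ cannot be dropped from the bound of~\cite{kn}.
\end{enumerate}
Instead of subdividing the space of slices, our algorithms subdivide the space of pairs consisting of a birth region and a death region. Most such pairs exchange few homology classes, and the linear algebra for a pair can be compressed to those classes. Appendix~\ref{app:comparison} explains which ingredients come from earlier work.

\subparagraph{Outline.}
Sections~\ref{sec:background} and~\ref{sec:matching} fix the definitions. Section~\ref{sec:algorithm} describes the approximation algorithms in terms of one primitive, which Section~\ref{sec:rank} realizes. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:conclusion} discusses what is left.

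\section{Background}
\label{sec:background}

\subparagraph{Multi-filtrations.}
We order $\R^d$ coordinatewise. A \emph{$d$-filtration} $F=(K,\varphi)$ is a finite simplicial complex $K$ with a map $\varphi\colon K\to\R^d$ that is monotone with respect to the face relation. The values of $\varphi$ are the \emph{critical values}, and $K_p:=\{\sigma\mid\varphi(\sigma)\leq p\}$. Fix a homological dimension $j$ and a field $\F$. For $p\leq q$, the \emph{rank invariant} $\rho_F(p,q)$ is the rank of $H_j(K_p;\F)\to H_j(K_q;\F)$.

Throughout, $d\geq2$ is a constant. The input consists of two $d$-filtrations $F^1,F^2$ with $n$ simplices in total and critical values in $[0,C]^d$. We write $\rho^1,\rho^2$ for their rank invariants.

\subparagraph{Persistence diagrams.}
A $1$-filtration has a unique multi-set of \emph{bars} $[a,b)$, with $a<b\leq\infty$, such that $\rho_F(s,t)$ counts the bars containing $[s,t]$. Drawing $[a,b)$ as the point $(a,b)$ gives the \emph{persistence diagram}. The \emph{bottleneck distance} $d_B$ of two diagrams is the least $\delta$ that admits a partial matching in which matched points have $L_\infty$-distance at most $\delta$ and unmatched bars have length at most $2\delta$. It is invariant under a common shift. It is also \emph{stable}: changing every critical value by at most $\delta$ changes the diagram by at most $\delta$~\cite{ceh}.

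\subparagraph{Algorithmic tools.}
Operations in $\F$ and on critical values, including rounding, have unit cost. Let $\omega\in(2,3]$ be any constant such that $k\times k$ matrices can be multiplied with $O(k^\omega)$ operations. Every $\omega>9/4$ qualifies, over every field~\cite{openai,abz}; only the numerical exponent in the abstract depends on this. The notation $\Os$ hides factors $n^{o(1)}$ and factors polylogarithmic in $T$ or $C$. We use two known results.
\begin{description}
\item[Reduction.] Given a $k\times k$ matrix $D$, one can compute in time $O(k^\omega)$ an invertible upper triangular matrix $V$ such that the nonzero columns of $DV$ have their lowest nonzero entries in distinct rows~\cite{dps,mms,ms}.
\item[Bottleneck test.] Given $\delta$ and two diagrams with at most $n$ points, one can decide $d_B\leq\delta$ in time $n^{1+o(1)}$; see~\cite{ccck}. Indeed, infinite bars are matched by sorting. For finite bars, the Mendelsohn--Dulmage theorem reduces the question to two one-sided ones: can the bars of one diagram that are longer than $2\delta$ be matched into the other diagram? A range tree turns each of these into a flow problem with $O(n\log^2n)$ arcs, which is solved deterministically in almost linear time~\cite{flow}.
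\end{description}

\subparagraph{Orthogonal vectors.}
An instance of \emph{$k$-OV} consists of $k$ lists of $m$ vectors in $\{0,1\}^D$. A choice of one vector per list is an \emph{orthogonal tuple} if, in each coordinate, at least one chosen vector has a $0$. SETH implies that, for all $k\geq2$ and $\eta>0$, no algorithm decides the existence of an orthogonal tuple in time $O(m^{k-\eta})$, even if $D\leq\log^2m$~\cite{ipz,williams}. This is the only consequence of SETH that we use. Our reductions are deterministic, so the randomized version of SETH gives the same bounds for randomized algorithms.

\section{The matching distance}
\label{sec:matching}

\subparagraph{Slices.}
A \emph{slice} is a parameterized line $L(\tau)=b+\tau v$ with $b\in\R^d$ and $\min_iv_i=1$. The \emph{weighted push} of $p\in\R^d$ is the first time at which $L$ dominates $p$:
\begin{equation}
\label{eq:push}
\wpush(p,L)=\max_i\,(\lambda_ip_i+\mu_i),\qquad\text{where }\lambda_i=1/v_i,\quad \mu_i=-b_i/v_i.
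\end{equation}
The \emph{restriction} $F_L$ is the $1$-filtration with critical values $\wpush(\varphi(\sigma),L)$. Its complex at time $\tau$ is $K_{L(\tau)}$.

\subparagraph{Matching distance.}
We set
\[
\dM=\dM(F^1,F^2):=\sup_L d_B(F^1_L,F^2_L).
\]
For $d=2$, the normalization of $v$ gives exactly the weights used in~\cite{kn}. If the two full complexes have different Betti numbers in dimension $j$, then $\dM=\infty$. Our algorithms test this first. Otherwise $\dM\leq C$, because on each slice all weighted pushes lie in an interval of length $C$.

\begin{lem}
\label{lem:witness}
Let $p=L(s)$ and $q=L(t)$ with $s<t$, where $L$ has direction $v$, and let $\rho^1(p,q)\neq\rho^2(p,q)$. Suppose that, for each $i$, the $i$-th coordinate of every critical value has distance at least $rv_i$ from $p_i$ and from $q_i$. Then $\dM\geq r$.
\end{lem}
\begin{proof}
Assume that $\delta:=d_B(F^1_L,F^2_L)<r$. A bar of $F^1_L$ that contains $[s-\delta,t+\delta]$ is matched to a bar of $F^2_L$ that contains $[s,t]$. The complexes do not change within time $\delta$ of $s$ or of $t$. Hence $\rho^1(p,q)=\rho^1(L(s-\delta),L(t+\delta))\leq\rho^2(p,q)$. The opposite inequality follows by symmetry, a contradiction.
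\end{proof}

Consequently, $\dM=0$ if and only if $\rho^1=\rho^2$. Suppose that the critical values are integers and $\rho^1\neq\rho^2$. Then the ranks differ at integer points $p\leq q$ of $[0,C]^d$. Adding $\frac13$ to all coordinates of $p$ and $\frac23$ to those of $q$ gives a slice with $v_i\leq3C+1$, so
\begin{equation}
\label{eq:smallest}
\dM\geq\frac1{9C+3}.
\end{equation}

\section{The approximation algorithms}
\label{sec:algorithm}

Both algorithms access homology through the following primitive.
\begin{description}
\item[\texttt{Rank($F,p,q$)}] Returns $\rho_F(p,q)$ for $p\leq q$.
\end{description}

\begin{thm}
\label{thm:rank}
Suppose that the critical values of $F$ have at most $t\leq n$ distinct coordinates on each axis. After preprocessing in time $\Os(n^\omega t^{2d-1-\omega})$, a call of \texttt{Rank} takes time $O(\log n)$.
\end{thm}

The proof is given in Section~\ref{sec:rank}.

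\subparagraph{Evaluating a slice.}
Let $\tau_1<\dots<\tau_h$ be the critical values of $F_L$, and pick $\tau_0<\tau_1$. For $1\leq a\leq b$, the number of bars that start at $\tau_a$ and contain $\tau_b$ is
\[
\rho_F(L(\tau_a),L(\tau_b))-\rho_F(L(\tau_{a-1}),L(\tau_b)).
\]
This number is non-increasing in $b$. Its drops are the deaths of these bars, and each drop is located by binary search. There are at most $n$ bars, so $O(n\log n)$ calls of \texttt{Rank} yield the diagram of any slice.

\subparagraph{Absolute approximation.}

\begin{thm}
\label{thm:absolute}
Let $\eps>0$ and $T=\lceil C/\eps\rceil$. A number $\delta$ with $\dM-\eps\leq\delta\leq\dM$ can be computed in time
\[
\Os\bigl(n^{\omega}T^{2d-1-\omega}+nT^{2d-2}\bigr).
\]
\end{thm}
\begin{proof}
Put $S=9T$ and $\eta=C/S$. Round all coordinates of critical values up to multiples of $\eta$, and preprocess the rounded filtrations with $t=\min(n,S+1)$.

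Consider the parameters of a slice in~\eqref{eq:push}. We have $\max_i\lambda_i=1$, and by shift-invariance we may assume $\max_i\mu_i=0$. The weighted push is then nonnegative on $[0,C]^d$, so replacing $\mu_i$ by $\max(\mu_i,-C)$ does not change it there. Now round each $\lambda_i$ up to a multiple of $1/S$ and each $\mu_i$ up to a multiple of $\eta$. This changes weighted pushes by at most $2\eta$. The rounded slices form a set $\mathcal N$ of size at most $d^2(S+1)^{2d-2}$.

For each slice in $\mathcal N$, compute the two diagrams of the rounded filtrations. Using $O(\log S)$ bottleneck tests, approximate their distance from below with error at most $\eta$. Let $\delta'$ be the largest value found. By stability, rounding the filtrations changes a bottleneck distance by at most $2\eta$, and rounding the slice changes it by at most $4\eta$. Hence $\dM-7\eta\leq\delta'\leq\dM+2\eta$, and $\delta=\max(\delta'-2\eta,0)$ has the required accuracy.

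The slices cost $\Os(nT^{2d-2})$ in total, and Theorem~\ref{thm:rank} bounds the preprocessing.
\end{proof}

\subparagraph{Relative approximation.}
If $\dM>0$, we can halve the absolute error until it is at most $\eps\delta$. For $\eps\leq1$, this gives a $(1+\eps)$-approximation within the time of Theorem~\ref{thm:absolute} for $T=O(C/(\eps\dM))$. The next result needs no assumption on the size of $\dM$.

\begin{thm}
\label{thm:factor}
For integer critical values, a number $\delta$ with $\delta\leq\dM\leq144\,dn\,\delta$ can be computed in time $\Os(n^{2d-1})$.
\end{thm}

The algorithm finds, up to a constant factor, the best lower bound that Lemma~\ref{lem:witness} can certify. The proof is in Appendix~\ref{app:factor}. In particular, we can decide whether $\dM=0$ in time $n^{2d-1+o(1)}$. This also holds for real critical values, since the answer depends only on the order of the coordinates.

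\section{The \texttt{Rank} primitive}
\label{sec:rank}

A \emph{graded list} $A$ is a list of vectors, each with a grade in $\R^d$. We write $A_p$ for the span of the vectors of grade at most $p$. For two graded lists $A,B$ in the same space and arbitrary $p,q\in\R^d$, let
\[
\iota(p,q):=\dim(A_p\cap B_q).
\]
Take for $A$ the $j$-simplices, for $\partial A$ their boundaries, and for $B$ the boundaries of the $(j+1)$-simplices, all graded by critical values. Since $B_q$ consists of cycles,
\begin{equation}
\label{eq:rho}
\rho_F(p,q)=\dim A_p-\dim(\partial A)_p-\iota(p,q)\qquad\text{for }p\leq q.
\end{equation}
The first two terms are values of $\iota$ for a list paired with itself. So it suffices to evaluate $\iota$ for lists of at most $n$ vectors in $\F^n$.

\subparagraph{Interaction.}
For $p\leq p'$ and $q\leq q'$, define
\[
\square(p,p';q,q'):=\iota(p',q')-\iota(p,q')-\iota(p',q)+\iota(p,q).
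\]
This quantity does not change if a function of the first argument alone, or of the second alone, is added to $\iota$.

\begin{lem}
\label{lem:square}
With $W=A_p+B_q$,
\[
\square(p,p';q,q')=\dim\bigl((A_{p'}+W)/W\ \cap\ (B_{q'}+W)/W\bigr).
\]
In particular, $\square$ lies between $0$ and $\dim A_{p'}-\dim A_p$, and it is non-decreasing in $p'$ and in $q'$.
\end{lem}
\begin{proof}
The right-hand side equals
\[
\dim(A_{p'}+B_q)+\dim(A_p+B_{q'})-\dim(A_{p'}+B_{q'})-\dim(A_p+B_q).
\]
Substitute $\dim(A_x+B_y)=\dim A_x+\dim B_y-\iota(x,y)$ in each term.
\end{proof}

Write $P^-$ and $P^+$ for the lowest and highest corner of a box $P$. The \emph{interaction} of two boxes is
\[
\kappa(P,Q):=\square(P^-,P^+;Q^-,Q^+).
\]

\begin{lem}
\label{lem:count}
Let $P$ and $Q$ each range over the $s^d$ boxes of a rectilinear grid. The two grids may be different, and boxes may be degenerate. Then
\[
\sum_{P,Q}\kappa(P,Q)\leq d^2\,n\,s^{2d-2}.
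\]
\end{lem}
\begin{proof}
Each grid splits into $s^d-(s-1)^d\leq ds^{d-1}$ diagonals, along which the highest corner of one box is the lowest corner of the next. For a diagonal of the first grid and a diagonal of the second, the sum telescopes to a single value of $\square$. That value is at most $n$.
\end{proof}

\subparagraph{Compression.}
From now on let $d=2$, and call the coordinates $x$ and $y$. A graded list is \emph{distinct} if no two of its grades share an $x$-coordinate or a $y$-coordinate. The next lemma intersects such a list with a subspace without making it longer.

\begin{lem}
\label{lem:kernel}
Let $A$ be a distinct list of $\ell$ vectors in $\F^\kappa$, $\kappa\geq1$, and let $Z\subseteq\F^\kappa$ be a subspace. With $O((\ell+\kappa)\kappa^{\omega-1})$ operations, apart from sorting, one can compute a distinct list $A'$ whose grades are joins of grades of $A$ and which satisfies, for all $p$:
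\begin{enumerate}
\item $A'_p=A_p\cap Z$;
\item $\dim(A_p+Z)-\dim Z$ is the number of grades of $A$ that are at most $p$, minus the number of grades of $A'$ that are at most $p$.
\end{enumerate}
The list $A'$ may contain zero vectors.
\end{lem}
\begin{proof}
Let $A=(a_1,\dots,a_\ell)$, and let $\pi\colon\F^\ell\to\F^\kappa/Z$ send the $i$-th unit vector to the class of $a_i$. The \emph{$x$-leader} of a nonzero $c\in\F^\ell$ is the index in its support with the largest $x$-coordinate. The \emph{$y$-leader} is defined likewise. The grade of $c$ is the join of the grades in its support.

Suppose that we have a basis of $\ker\pi$ with distinct $x$-leaders and distinct $y$-leaders. In a combination of basis vectors, the largest leader of either kind cannot cancel. So the grade of the combination is the join of the grades of the basis vectors that occur in it. The basis vectors of grade at most $p$ therefore form a basis of the kernel elements supported on grades at most $p$. The vectors $\sum_ic_ia_i$, with $c$ in the basis and with the grade of $c$, then have both properties.

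To find the basis, process $A$ by increasing $x$, in batches of $\kappa$ indices. Maintain a set $S$ of indices whose images under $\pi$ are independent; initially $S=\emptyset$. For a batch $J$, reduce the matrix of $\pi$ on $S\cup J$, with columns in $x$-order. This yields a basis of its kernel with distinct $x$-leaders. Write this basis as a matrix, with columns ordered by $x$-leader and rows ordered by $y$, and reduce again. The $x$-leaders are preserved, and the $y$-leaders become distinct. Output these vectors, and replace $S$ by $S\cup J$ without their $y$-leaders.

The new $S$ is independent, because every nonzero kernel element on $S\cup J$ has a removed index as its $y$-leader. It spans the same space as $S\cup J$, because the number of removed indices is the dimension of the kernel. The $x$-leaders of a round lie in $J$, since the old $S$ was independent and precedes $J$. So leaders of either kind are distinct across all rounds. The total number of output vectors is $\ell-|S|=\dim\ker\pi$, and hence they form a basis.

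Since $|S\cup J|\leq2\kappa$, each round costs $O(\kappa^\omega)$, including the products $\sum_ic_ia_i$.
\end{proof}

\subparagraph{The subdivision.}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Fixing the last $d-2$ coordinates of $p$ and of $q$ selects one of at most $(t+1)^{2d-4}$ pairs of sublists of $A$ and $B$. We treat each pair separately. It therefore suffices to prove the bound $\Os(n^\omega t^{3-\omega})$ for $d=2$.

\emph{Normalization.} Let $k_0$ be the least power of two with $k_0\geq n/t$. For each list and each axis, sort the coordinates and replace them by $1,2,3,\dots$, except that after each group of equal coordinates we leave positions unused until a multiple of $k_0$ is reached. Both lists are now distinct. A binary search translates every query into an equivalent one whose coordinates are multiples of $k_0$. All coordinates are less than some power of two $N=O(n)$.

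\emph{Models.} A \emph{node} of side $k$ is a pair $(P,Q)$ of dyadic subsquares of $[0,N]^2$ of side $k\geq k_0$. If $k>k_0$, it has $16$ children. A \emph{model} of the node is a pair of distinct lists $A',B'$ in $\F^{\kappa(P,Q)}$, with integer grades, such that:
\begin{itemize}
\item every grade of $A'$ is at most $P^+$ but not at most $P^-$, and likewise for $B'$ and $Q$;
\item $\iota'(p,q):=\dim(A'_p\cap B'_q)$ equals $\square(P^-,p;Q^-,q)$ for all $p\in P$ and $q\in Q$.
\end{itemize}
By distinctness, each list of a model has at most $2k$ vectors. Also $\kappa(P,Q)\leq2k$ by Lemma~\ref{lem:square}. At the root we use $A$ and $B$ themselves, which satisfy both conditions but lie in $\F^n$.

Given a model of $(P,Q)$ in dimension $\kappa$, we compute a model of a child $(P_1,Q_1)$ as follows. Pass to the quotient by $A'_{P_1^-}+B'_{Q_1^-}$. Keep only the vectors that satisfy the first condition for the child. Let $Z$ be the intersection of the spans of the two remaining lists. Apply Lemma~\ref{lem:kernel} to both lists, and write the results in a basis of $Z$.

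On $P\times Q$, the functions $\iota'$ and $\iota$ differ by functions of one argument, so they define the same $\square$. Lemma~\ref{lem:square}, applied to $A'$ and $B'$, shows that the lists in the quotient satisfy the second condition for the child, and that $\dim Z=\kappa(P_1,Q_1)$. All intersections in that condition lie in $Z$, so intersecting with $Z$ preserves it. Taking joins of grades preserves the first condition. The step costs $O(k\kappa^{\omega-1})$ operations, apart from sorting.

\emph{Queries.} For $p\in P_1$ and $q\in Q_1$, the function $\iota''$ of the child satisfies
\begin{equation}
\label{eq:descend}
\iota'(p,q)=\iota''(p,q)+\iota'(p,Q_1^-)+\iota'(P_1^-,q)-\iota'(P_1^-,Q_1^-).
\end{equation}
With the child we store tables of $\iota'(\cdot,Q_1^-)$ and $\iota'(P_1^-,\cdot)$ at the multiples of $k_0$. For $Z_0=B'_{Q_1^-}$, we have $\iota'(p,Q_1^-)=\dim A'_p-(\dim(A'_p+Z_0)-\dim Z_0)$. Part~2 of Lemma~\ref{lem:kernel}, used with the subspaces $0$ and $Z_0$, expresses this through counts of dominated grades. Prefix sums then give the table in additional time $O(k+(k/k_0)^2)$. The other table is symmetric.

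We expand the root, and after that exactly the nodes with $k>k_0$ and positive interaction. A query descends through the half-open squares that contain $p$ and $q$, and applies~\eqref{eq:descend} at each step. At a leaf, $\iota''(p,q)=0$, because either the interaction vanishes or $p=P_1^-$. So a query takes time $O(\log n)$.

\emph{Cost.} The root costs $\Os(n^\omega)$. By Lemma~\ref{lem:count}, the interactions of all nodes of side $k$ sum to $O(n^3/k^2)$. Every other expanded node has $1\leq\kappa\leq2k$. The nodes of side $k$ therefore cost
\[
\sum\Os\bigl(k\kappa^{\omega-1}+(k/k_0)^2\bigr)
=\Os\Bigl(\frac{n^3}{k^2}\bigl(k^{\omega-1}+(k/k_0)^2\bigr)\Bigr)
=\Os\bigl(n^3k^{\omega-3}+nt^2\bigr).
\]
Since $k\geq n/t$ and $t\leq n$, both terms are at most $n^\omega t^{3-\omega}$. There are $O(\log n)$ values of $k$.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

\subparagraph{Detecting a difference.}
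We first show that the degree $2d-1$ in Theorems~\ref{thm:absolute} and~\ref{thm:factor} cannot be lowered.

\begin{thm}
\label{thm:zero}
Assume SETH, and let $d\geq2$ and $\eta>0$. No algorithm distinguishes $\dM=0$ from $\dM\geq\frac16$ in time $O(n^{2d-1-\eta})$. This holds for $H_1$ with coefficients in $\F_2$, for two-dimensional complexes with integer critical values and $C=O(n)$.
\end{thm}

Any finite approximation factor separates the two cases. So does the absolute error $\frac17$, for which $T=O(n)$.

A rank query has $2d$ coordinates, and we want $2d-1$ of them to select vectors of an OV instance. The difficulty is that a filtration only grows, so selecting the $i$-th vector also includes all earlier ones. We use orders of vanishing of polynomials to erase the effect of the earlier vectors. The last coordinate keeps the total order fixed.

\begin{proof}
Put $k=2d$, and take an instance of $(k-1)$-OV with lists of length $m_0$. Let $m$ be the least power of two with $m\geq km_0$. Extend each list, by repeating vectors, to positions $0,\dots,m-1$. Let $\E$ be a fixed finite extension of $\F_2$ with distinct elements $z_1,\dots,z_k$.

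\emph{Orthogonality as linear dependence.}
Let $\Omega=\{(c,s)\mid1\leq c\leq D,\ 1\leq s<k\}\cup\{*\}$. A choice of one vector $a^s$ from each list defines successors on $\Omega$:
\begin{itemize}
\item if $a^s_c=0$, the successor of $(c,s)$ is $(c+1,1)$, or $*$ when $c=D$;
\item if $a^s_c=1$, the successor of $(c,s)$ is $(c,s+1)$, and there is none when $s=k-1$;
\item the successor of $*$ is $(1,1)$.
\end{itemize}
Every cycle passes through $*$ and $(1,1)$, and a cycle exists if and only if the tuple is orthogonal. For $u\in\Omega$, let $y_u\in\E^\Omega$ be the unit vector of $u$, minus the unit vector of its successor if there is one. The vectors on a cycle sum to zero. The vectors of a set that contains no cycle form a triangular system, so they are independent.

For $s<k$, let $Y_{s,i}$ consist of the $D$ vectors $y_{(c,s)}$ determined by the vector at position $i$ of list $s$. Let $Y_{k,i}=\{y_*\}$ for all $i$. Then $Y_{1,i_1},\dots,Y_{k,i_k}$ together contain $|\Omega|$ vectors, and these are dependent if and only if $(i_1,\dots,i_{k-1})$ selects an orthogonal tuple. Without $Y_{1,i_1}$, they are always independent.

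\emph{Chains of subspaces.}
Let $V$ be the space of linear forms on the vectors $f\in\E[t]^\Omega$ of polynomials of degree less than $m$. Expand $f=\sum_if_{s,i}(t-z_s)^i$, with $f_{s,i}\in\E^\Omega$. For each $s$ we list forms at the \emph{levels} $1,\dots,2m$:
\begin{itemize}
\item at level $2i+1$, the forms $f\mapsto y\cdot f_{s,i}$ for $y\in Y_{s,i}$;
\item at level $2i+2$, all coordinates of $f_{s,i}$.
\end{itemize}
Let $U_s(\ell)$ be the span of the forms for $s$ of level at most $\ell$, and put
\[
h(\ell_1,\dots,\ell_k):=\dim\bigl(U_1(\ell_1)+\dots+U_k(\ell_k)\bigr).
\]
For integers $0\leq\ell_s\leq2m$, write $i_s=\lfloor\ell_s/2\rfloor$ and $\nu=m-\sum_si_s$. The common zeros of these forms are the vectors $f=g\prod_s(t-z_s)^{i_s}$ with $\deg g<\nu$ and
\begin{equation}
\label{eq:conditions}
y\cdot g(z_s)=0\qquad\text{for all $s$ with $\ell_s$ odd and all }y\in Y_{s,i_s}.
\end{equation}
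Here we use that $f_{s,i_s}$ is a nonzero scalar times $g(z_s)$. If $\nu\leq0$, the only common zero is $0$. If $\nu\geq1$ and the vectors $y$ in~\eqref{eq:conditions} are independent, then the conditions are independent already on constant $g$. In that case, the common zeros have dimension $\nu|\Omega|$ minus the number of conditions.

Let $h^1$ be the function $h$ of the given instance, and let $h^2$ be that of the instance in which all entries are $1$. The count above shows that $h^1=h^2$ if there is no orthogonal tuple. It also shows that $h^1$ and $h^2$ always agree when $\ell_1=0$. If there is an orthogonal tuple, take one with $i_1,\dots,i_{k-1}<m_0$, choose $i_k$ such that $\nu=1$, and put $\ell_s=2i_s+1$. Then~\eqref{eq:conditions} is a square system, which is singular for the first instance and regular for the second. So $h^1\neq h^2$ at these levels.

\emph{The modules.}
Let $o=(4m,\dots,4m)\in\R^d$, and let $e_1,\dots,e_d$ be the unit vectors. For each of the two instances, define graded generators and relations as follows.
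\begin{itemize}
\item A basis of $V$ is generated at grade $o$.
\item A form for $s\leq d$ of level $\ell$ gets its own generator at grade $\ell e_s$. A relation at grade $o$ identifies this generator with the form in $V$.
\item A form for $s>d$ of level $\ell$ is set to zero by a relation at grade $o+\ell e_{s-d}$.
\end{itemize}
Let $p\leq q$. If $p\not\geq0$, the rank from $p$ to $q$ is zero. If $q\not\geq o$, no relation is present, so the rank is the number of generators of grade at most $p$, which is the same for both instances. If $q\geq o$ and $p\geq0$, the rank is
\[
\dim V-h(0,q-o)\quad\text{if }p\geq o,\qquad\qquad h(p,q-o)-h(0,q-o)\quad\text{otherwise}.
\]
Without an orthogonal tuple, the two rank invariants are therefore equal. With one, they differ at the points $p_i=\ell_i+\frac12$ and $q_i=4m+\ell_{d+i}+\frac12$. There $2m\leq q_i-p_i\leq6m$, so the slice through $p$ and $q$ has $v_i\leq3$.

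Appendix~\ref{app:realization} realizes each module, viewed over $\F_2$, as $H_1$ of a $d$-filtered two-dimensional complex. This multiplies all ranks by $[\E:\F_2]$. The complex has $O(Dm\log m)$ simplices and integer critical values in $[0,6m]^d$. Hence $\dM=0$ in the first case, and Lemma~\ref{lem:witness} gives $\dM\geq\frac16$ in the second. Since $n=m_0^{1+o(1)}$, an algorithm as in the statement would solve $(2d-1)$-OV too quickly.
\end{proof}

\subparagraph{Small approximation factors.}
An \emph{$\alpha$-approximation} is a number $\delta$ with $\delta\leq\dM\leq\alpha\delta$.

\begin{thm}
\label{thm:gap}
Assume SETH, and let $d\geq2$, $0\leq\gamma\leq\frac12$ and $\eta>0$. No algorithm computes an $O(n^\gamma)$-approximation of $\dM$ in time $O(n^{(1-\gamma)(4d-4)-\eta})$. This holds over every field, for $H_0$ of $d$-filtered graphs with integer critical values and $C=O(n^2)$.
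\end{thm}

The theorem follows from a gap reduction.

\begin{lem}
\label{lem:gap}
Given an instance of $(4d-4)$-OV with $D\leq m$ and an integer $G\geq1$, one can construct two $d$-filtered graphs of size $n=\Theta(DGm)$, in time $O(n)$, with integer critical values and $C=O(Gm^2)$, such that $\dM\geq G$ if there is an orthogonal tuple and $\dM\leq1$ otherwise.
\end{lem}

The proof is in Appendix~\ref{app:gap}; we describe its idea. On every slice, the two diagrams agree except for one extra point in each, a \emph{source} and a \emph{sink}. The bottleneck distance is small when a chain of closely spaced common points joins source and sink. We lay out $D$ such chains, one for each coordinate, and interrupt each of them by $2d-2$ switches. A switch is operated by one degree of freedom of the slice, which it reads at two scales. The coarse position decides which of $m$ moving bridges is present. The fine position decides where this bridge lands. Each degree of freedom thus selects two vectors, and all chains can be cut only by selecting an orthogonal tuple.

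\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Apply Lemma~\ref{lem:gap} with $G=\lceil m^\theta\rceil$, where $\theta$ is slightly larger than $\gamma/(1-\gamma)$. Then $n=m^{1+\theta+o(1)}$ and $\gamma(1+\theta)<\theta$. For large $m$, the approximation factor is thus smaller than $G$, and the algorithm decides the instance. As $\theta$ tends to $\gamma/(1-\gamma)$, the exponent of $m$ in its running time tends to $4d-4-\eta/(1-\gamma)$. The construction takes time $O(m^3)$, and $3<4d-4$. This contradicts SETH.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Under SETH, approximating the matching distance has total degree exactly $2d-1$, both for an absolute error and for a factor $O(n)$. A constant factor needs degree at least $4d-4$. For two parameters, cubic time thus suffices to resolve the distance to a $1/n$ fraction of the parameter range, but not to find it within any constant factor.

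The algorithms use only the graded lists in~\eqref{eq:rho}. They therefore apply to a presentation with $n$ generators and relations, by taking the generators as $A$, the relations as $B$, and $\partial=0$. They also apply to multi-critical filtrations, by listing a simplex once for each of its critical values.

Several points are not settled here. Theorem~\ref{thm:zero} matches Theorem~\ref{thm:absolute} when $T$ is close to $n$, and we do not claim optimality for other ratios of $T$ to $n$. We give no algorithm that matches Theorem~\ref{thm:gap}. For $d=2$, the two lower bounds meet at the factor $n^{1/4}$, and we do not know whether that factor is attainable in cubic time. Finally, we have not implemented the algorithms. At full resolution, the tables of Section~\ref{sec:rank} can need about $n^{2d-1}$ memory, so a practical version would have to expand nodes only when a query reaches them.

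\appendix

\section{Detailed proof of Theorem~\ref{thm:factor}}
\label{app:factor}

On each axis, the coordinates $x_1<\dots<x_h$ of the critical values of both filtrations define the intervals $[x_1,x_2),\dots,[x_h,\infty)$. A \emph{cell} is a product of such intervals. Both filtrations are constant on each cell and empty outside the cells. For cells $I$ and $J$, let $\Delta(I,J)$ be the difference between the right-hand sides of~\eqref{eq:rho} for $F^1$ and $F^2$, taken at the lowest corners. Then $\Delta(I,J)=\rho^1(p,q)-\rho^2(p,q)$ whenever $p\in I$, $q\in J$ and $p\leq q$.

A \emph{test} is a tuple $(r,\tau,v_1,\dots,v_d)$ of powers of two with
\[
\frac1{4dn(9C+3)}\leq r\leq C,\qquad r\leq\tau\leq2C,\qquad1\leq v_i\leq C/r.
\]
There are $O(\log^{d+2}(nC))$ tests. A pair of cells $(I,J)$ is \emph{admissible} for a test if, for every $i$:
\begin{itemize}
\item the intervals $I_i$ and $J_i$ have length at least $rv_i$;
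\item some $p_i\in I_i$ and $q_i\in J_i$ satisfy $\tau v_i\leq q_i-p_i\leq4\tau v_i$.
\end{itemize}
The test \emph{succeeds} if $\Delta\neq0$ on some admissible pair. We return $\delta=r/36$ for the largest $r$ of a successful test, and $\delta=0$ if no test succeeds.

\subparagraph{The output is at most $\dM$.}
Consider an admissible pair with $\Delta\neq0$. Move each $p_i$ and $q_i$ by at most $rv_i/4$, so that it has distance at least $rv_i/4$ from the ends of its interval. Since $r\leq\tau$, we now have $q-p=\frac\tau2v'$ with $v_i\leq v'_i\leq9v_i$. The slice through $p$ and $q$ has direction $v'/\min_iv'_i\leq9v$. Lemma~\ref{lem:witness} gives $\dM\geq r/36$.

\subparagraph{The output is large enough.}
Let $0<\dM<\infty$, and let $r$ be the largest power of two with $2dnr<\dM$. By~\eqref{eq:smallest} and $\dM\leq C$, it lies in the allowed range. We show that a test with this $r$ succeeds, which gives $\dM\leq4dnr\leq144\,dn\,\delta$.

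Choose a slice $L$, with direction $v'$, on which the bottleneck distance exceeds $2dnr$. It crosses the hyperplanes that bound the cells at no more than $dn$ times. Call a gap between consecutive crossing times \emph{long} if its length is at least $2r$; the two unbounded gaps also count as long. The long gaps split the crossing times into clusters, each of diameter less than $2dnr$.

Suppose that the ranks of $F^1_L$ and $F^2_L$ agree at all $s\leq t$ in long gaps. By inclusion--exclusion, the two diagrams then have equally many bars that start in a given cluster and end in a given later cluster, or at $\infty$. Match these bars. Every other bar lies within a single cluster. The matching costs less than $2dnr$, a contradiction.

So the ranks differ at some $s\leq t$ in long gaps. Moving within the gaps, we may assume $t-s\geq r$. Let $I$ and $J$ be the cells of $L(s)$ and $L(t)$. Their $i$-th intervals have length at least $2rv'_i$. Round $t-s$ and the $v'_i$ down to powers of two $\tau$ and $v_i$. Then $(I,J)$ satisfies both conditions of admissibility.

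It remains to bring the parameters into the allowed range. If $I_i$ is bounded, then $v_i\leq C/r$. If it is unbounded, then so is $J_i$, and we may replace $v_i$ by $1$. If some $J_i$ is bounded, then $\tau\leq C$. If all $J_i$ are unbounded, the pair is admissible for every $\tau\geq C$, and we take $\tau\in[C,2C)$.

\subparagraph{Performing a test.}
Preprocess both filtrations with $t=n$. On each axis, number the intervals of sufficient length in increasing order. Repeat the last one until the indices are $0,\dots,N$, where $N=\Theta(n)$ is a power of two. We recurse over pairs $(P,Q)$ of dyadic cubes of side $k$ in the index space $[0,N)^d$.

For intervals $[x,x')$ and $[y,y')$ on axis $i$, the second condition of admissibility says that $y'-x>\tau v_i$ and $y-x'<4\tau v_i$. Each of these $2d$ inequalities involves two indices and is monotone in both. So its values at the corners tell whether it is true everywhere, false everywhere, or mixed on $P\times Q$. It is mixed for only $O((N/k)^{2d-1})$ pairs.

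Discard $(P,Q)$ if some inequality is false everywhere. Otherwise, if $k=1$, evaluate $\Delta$ directly. Next, suppose that all inequalities are true everywhere and that $\kappa(P,Q)=0$ for both filtrations. By Lemma~\ref{lem:square} and~\eqref{eq:rho}, $\Delta$ then has the form $f(I)+g(J)$ on $P\times Q$. It vanishes identically if and only if it vanishes on $P\times\{Q^-\}$ and on $\{P^-\}\times Q$, which we check with $O(k^d)$ queries. In all remaining cases, subdivide.

By Lemma~\ref{lem:count}, we visit $O(n^{2d-1}/k^{2d-2})$ pairs of side $k$. Each costs $O(k^d)$ queries, and $d\leq2d-2$. A test therefore takes time $O(n^{2d-1}\log^2n)$. \qed

\section{Realizing the modules of Theorem~\ref{thm:zero}}
\label{app:realization}

\subparagraph{A sparse presentation.}
As a basis of $V$, take the forms that read off the coefficients of $f$ at the monomials $t^a$. Write $a=\sum_ba_b2^b$ in binary. In characteristic two,
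\[
t^a=\prod_{b\,:\,a_b=1}\bigl((t-z)^{2^b}+z^{2^b}\bigr).
\]
So the matrix that turns monomial coefficients into coefficients at $z$ is the Kronecker product of the $\log_2m$ matrices $\left(\begin{smallmatrix}1&z^{2^b}\\0&1\end{smallmatrix}\right)$. It is therefore a product of $\log_2m$ matrices with at most two nonzero entries per row.

For each $s$ and each element of $\Omega$, introduce a generator at grade $o$ for every intermediate and final value of this product. Add the relation that defines it, also at grade $o$. This does not change the module. Every listed form is now a combination of at most two generators. We obtain a presentation over $\E$ with $O(Dm\log m)$ generators and relations, each relation having at most three terms.

Multiplying all generators and relations by a basis of $\E$ over $\F_2$ gives a presentation of the same module over $\F_2$. Its size grows by a constant factor, and its relations still have bounded length.

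\subparagraph{A complex.}
Start with a base vertex at grade $0$. For each generator, attach a loop of three edges at the base vertex, with the grade of the generator. For each relation, attach a disc along the concatenation of its loops, with the grade of the relation.

To triangulate a disc attached along the closed walk $w_1,\dots,w_r$, take new vertices $u_1,\dots,u_r$ and $u$. Add the triangles $w_iw_{i+1}u_i$, $w_{i+1}u_iu_{i+1}$ and $u_iu_{i+1}u$, with indices modulo $r$. Each disc has a bounded number of simplices.

By cellular homology, $H_1(K_p;\F_2)$ is the span of the generators of grade at most $p$ modulo the relations of grade at most $p$, naturally in $p$. The construction takes time linear in its size.

\section{Detailed proof of Lemma~\ref{lem:gap}}
\label{app:gap}

\subparagraph{Conventions.}
Call the first coordinate $x$, and describe a slice using $x$ as its time. The weighted bottleneck distance is the distance in this parameterization divided by $v_1\geq1$. For an axis $s\geq2$, let $u^s(y)$ be the value of $x$ at which the $s$-th coordinate of the slice equals $y$. We write $(x,y)_s$ for the grade with first coordinate $x$, with $s$-th coordinate $y$, and with all others equal to $-\infty$. The slice reaches it at time $\max(x,u^s(y))$.

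At the end, we replace every grade by its join with $o=(-2G,0,\dots,0)$. On a slice that reaches $o$ at time $x_0$, this applies the map $x\mapsto\max(x,x_0)$ to all ends of bars. It cannot increase the bottleneck distance. A final translation makes all grades nonnegative.

Both graphs contain a \emph{base}, which is a path on three vertices at the lowest grade. It contributes the same infinite bar to both diagrams. All other gadgets are attached only to the base, and each contributes at most one bar.

\subparagraph{Fixed and moving points.}
A \emph{fixed point} $(a,b)$ is a vertex at grade $(a,-\infty,\dots,-\infty)$, with an edge to the base at grade $(b,-\infty,\dots,-\infty)$. It contributes $(a,b)$ to the diagram of every slice.

A \emph{stage} consists of an axis $s\geq2$, an interval $[f,g]$, and increasing levels $y_j$ for $j=\frac12,1,\frac32,\dots,m+\frac12$, with $y_{1/2}=-\infty$ and $y_{m+1/2}=+\infty$. For a slice, put $u_j=u^s(y_j)$. For $j=1,\dots,m$, put
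\[
\beta_j:=\min\bigl\{\max(g,u_{j-1/2}),\ \max(f,u_j),\ u_{j+1/2}\bigr\}.
\]
Two gadgets produce \emph{moving points} with one coordinate equal to $\beta_j$. Simplices with a coordinate $+\infty$ are omitted.
\begin{itemize}
\item Let $b>g$. Take a path $w_1w_2w_3$ with vertices at the grades $(g,y_{j-1/2})_s$, $(f,y_j)_s$ and $(-\infty,y_{j+1/2})_s$. Each of its edges enters at the join of its ends. Connect $w_1$ to the base at grade $(b,y_{j-1/2})_s$. Whenever $w_1$ and $w_3$ are present, so is $w_2$. The gadget therefore contributes $(\beta_j,b)$ if $\beta_j<b$, and nothing otherwise.
\item Let $a<f$. Take a vertex at grade $(a,-\infty)_s$. Connect it to the three base vertices at the grades $(g,y_{j-1/2})_s$, $(f,y_j)_s$ and $(a,y_{j+1/2})_s$. The gadget contributes $(a,\beta_j)$ if $\beta_j>a$, and nothing otherwise.
\end{itemize}
We need two properties of the positions $\beta_j$.
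\begin{description}
\item[(P1)] On every slice, some $\beta_j$ lies in $[f,g]$. Indeed, choose $j$ with $u_{j-1/2}\leq f\leq u_{j+1/2}$. The first term of the minimum is then $g$, and the other two are at least $f$.
\item[(P2)] If $u_j\in[f,g]$, then $\beta_j=u_j$. Moreover, $\beta_{j'}\leq u_{j-1/2}$ for $j'<j$, and $\beta_{j'}\geq u_{j+1/2}$ for $j'>j$. This is immediate from the definition.
\end{description}

\subparagraph{Switches.}
We use $2d-2$ stages: one \emph{horizontal} and one \emph{vertical} stage for each axis $s\geq2$. Each stage receives two of the $4d-4$ lists, say $a^1,\dots,a^m$ and $b^1,\dots,b^m$. To \emph{draw} a segment means to place fixed points at all its integer points.

Put $\ell=2Gm$. The \emph{switch} of a stage for coordinate $c$ occupies a copy of $[0,\ell]\times[0,2G]$. Its \emph{entry} is $(0,0)$ and its \emph{exit} is $(\ell,2G)$. The long side $[0,\ell]$ corresponds to the interval $[f,g]$ of the stage. The switch has three parts; see Figure~\ref{fig:switch}.
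\begin{itemize}
\item The \emph{input}: draw $[0,\ell]\times\{0\}$. For each $i$ with $a^i_c=1$, draw the \emph{plateau} $[2G(i-1),2Gi]\times\{G\}$ and the stem $\{2Gi-G\}\times[0,G]$.
\item The \emph{output}: draw $[0,\ell]\times\{2G\}$.
\item For each $j$ with $b^j_c=1$, the \emph{$j$-th bridge}: the moving points $(\beta_j-f,h)$ for $h=G,\dots,2G$.
\end{itemize}
In a vertical stage, the two coordinates are exchanged.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\draw[thick] (0,0)--(8,0);
\draw[thick] (0,2)--(8,2);
\foreach \i in {1,2,4}{
  \draw[thick] (2*\i-2,1)--(2*\i,1);
  \draw[thick] (2*\i-1,0)--(2*\i-1,1);}
\draw[very thick,dotted] (5,1)--(5,2);
\draw[<->] (4.4,2.3)--(5.6,2.3);
\fill (0,0) circle (2.5pt) node[left]{entry};
\fill (8,2) circle (2.5pt) node[right]{exit};
\end{tikzpicture}
\caption{A switch for $m=4$ and $(a^1_c,\dots,a^4_c)=(1,1,0,1)$. The dotted bridge moves with the slice. In the position shown, it has distance $G$ from the input.}
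\label{fig:switch}
\end{figure}

\subparagraph{The layout.}
Put $w=2Gd$, $H=(d-1)\ell+w(D+1)$ and $R=H+(d-1)\ell+G$. For $c=1,\dots,D$, \emph{lane} $c$ consists of the following parts, each starting where the previous one ends:
\begin{enumerate}
\item a segment from $(-G,wc)$ to $(0,wc)$;
\item the $d-1$ horizontal switches for $c$, ending at $((d-1)\ell,\,wc+w-2G)$;
\item a segment to the right until abscissa $H-wc$, and a segment upwards until height $H$;
\item the $d-1$ vertical switches for $c$, ending at $(H-wc+w-2G,\,R-G)$;
\item a segment upwards until height $R$.
\end{enumerate}
All lanes use the stages in the same order, so the $D$ switches of a stage share one interval $[f,g]$. Draw a vertical segment through the starting points of all lanes, and a horizontal segment through their end points.

Different lanes have distance at least $2G$, where we count each switch as its whole rectangle. Indeed, let $c<c'$. Every point of lane $c'$ has height at least $wc'$ and abscissa at most $H-wc'+w-2G$. Every point of lane $c$ has height at most $wc'-2G$ or abscissa at least $H-wc'+w$.

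Put $\Lambda=20R$ and $X=m\Lambda$, and translate the picture upwards by $X$. It now lies in the box $\mathcal B=[-G,R]\times[X,X+R]$ of the diagram plane. For $1\leq j\leq m$, including the half-integers, let $y_j=j\Lambda$ in the horizontal stages and $y_j=3X+j\Lambda$ in the vertical stages.

Both graphs contain all these gadgets. In addition, $F^1$ has a fixed point at the start of lane~$1$, the \emph{source}, and $F^2$ has one at the end of lane~$1$, the \emph{sink}. The graphs have size $\Theta(DGm)$. After the join with $o$, all grades are integers of absolute value $O(Gm^2)$.

\subparagraph{No orthogonal tuple.}
Fix any slice. In each stage, (P1) gives an index $j$ with $\beta_j\in[f,g]$. Choose $i$ with $\beta_j-f\in[2G(i-1),2Gi]$. This selects one vector from each list. The tuple is not orthogonal, so all selected vectors have a $1$ in some coordinate $c$.

In every switch of lane $c$, the $i$-th plateau and the $j$-th bridge exist, and the bridge joins the plateau to the output. Hence there is a sequence of distinct common points that leads from the source to the sink in steps of length at most $1$. Match each point of this sequence in $F^1$, starting with the source, to the next one in $F^2$. Match all other points to their copies. This shows that $\dM\leq1$.

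\subparagraph{An orthogonal tuple.}
In each stage, let $i$ and $j$ be the indices of the two vectors in the tuple. We choose the slice with $u_j=f+2Gi-G$ in all stages. On each axis $s\geq2$, this prescribes two points of the affine function that gives the $s$-th coordinate in terms of $x$. Their levels differ by an amount between $2X$ and $4X$, and their $x$-values by an amount between $X-R$ and $X+R$. So all slopes lie in $[1,5]$. In particular $v_1=1$, and $x$ is the weighted time.

At $x=-2G$, every other coordinate is at least $\Lambda-5(R+2G)>0$. So the slice reaches $o$ at time $-2G$, and the join with $o$ moves no point closer than $G$ to $\mathcal B$. Moreover, $|u_{j\pm1/2}-u_j|\geq\Lambda/10=2R$. By (P2), the $j$-th bridges lie at the middle of the $i$-th plateau position, and all other bridges have distance at least $G$ from $\mathcal B$.

Since the tuple is orthogonal, each lane $c$ has a switch with $a^i_c=0$ or $b^j_c=0$. Choose one such switch per lane. In it, the input has distance at least $G$ from the output, and also from the $j$-th bridge if that bridge exists. The earlier parts of the lane lie to the lower left of the entry, and the later parts lie to the upper right of the exit. So the input and the earlier parts have distance at least $G$ from the rest of the lane.

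Let $S$ consist of these inputs and earlier parts, over all lanes, together with the vertical segment at abscissa $-G$. All other points in $\mathcal B$ have abscissa at least $0$. All points of $S$ lie at least $G$ below the horizontal segment at the top. Together with the separation of the lanes, this shows that $S$ has distance at least $G$ from every other point of either diagram. Also, the bars in $S$ have length at least $X-R>2G$.

A matching of cost less than $G$ would therefore match the points of the two diagrams in $S$ bijectively. But $S$ contains the source and not the sink, so $F^1$ has one more point there than $F^2$. Hence $\dM\geq G$. \qed

\section{Comparison with earlier work}
\label{app:comparison}

\subparagraph{Sampling slices.}
The discretization of slices in Theorem~\ref{thm:absolute} follows~\cite{bcfg,kn}; see~\cite{cf} for more than two parameters. Our gain lies in the cost per slice. Recovering a diagram from rank computations by binary search is due to Chen and Kerber~\cite{ck}. For very small $T$, randomized sparse rank computations, as used there, give the bound $\Os(n^2T^{2d})$, which is then better than ours. For $d=2$ and $T$ beyond $n^2$, the exact algorithm of~\cite{bk} is faster than Theorem~\ref{thm:absolute}.

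\subparagraph{Computing the rank invariant.}
For two parameters, the barcode templates of Lesnick and Wright~\cite{rivet} answer slice queries after $O(n^5)$ preprocessing in the worst case. Botnan, Lebovici and Oudot~\cite{blo} compute the rank invariant in time $O(n^4)$, and Morozov and Patel~\cite{mp} give an output-sensitive algorithm for a closely related diagram. Clause, Dey, M\'emoli and Wang~\cite{cdmw} give a cubic bound for an equivalent invariant, using vineyard updates.

We therefore do not claim the exponent of Theorem~\ref{thm:rank} for $d=2$ and $t=n$ as new. Our proof is independent of these works. It gives subcubic time for coarser grids, which is what makes Theorem~\ref{thm:absolute} sublinear in $1/\eps$ for $d=2$ and $T\leq n$.

Lemma~\ref{lem:kernel} is a batched form of the bigraded kernel computation of Lesnick and Wright~\cite{lw}; see~\cite{dlm} for presentations in matrix multiplication time. Recursing on pairs of boxes with a low-dimensional interaction resembles the butterfly algorithms of numerical analysis~\cite{cdy}.

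\subparagraph{Lower bounds.}
The only earlier hardness evidence that we rely on for comparison is the equivalence of Betti numbers and sparse matrix rank~\cite{ep}, which gives nothing beyond quadratic time. Orthogonal vectors are the standard route from SETH to polynomial lower bounds~\cite{williams}. Expressing a branching program by the singularity of a matrix, as in the first step of Theorem~\ref{thm:zero}, goes back to Valiant~\cite{valiant}.

\end{document}
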